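# Distributed Matching and Compression in Polynomial Time with Polar-Coded Rejection Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

In *distributed matching*, an encoder holds a distribution $P$, a decoder holds a model $Q$ that the encoder does not know, and both must output the same sample from $P$. About $D_{\mathrm{KL}}(P\|Q)$ bits suffice, but the known general schemes search a list whose size is exponential in this quantity. We give a scheme that runs in worst-case polynomial time for arbitrary distributions on $n$ coordinates, accessed through their conditional marginals. The encoder's sample is exact, the decoder recovers it with high probability, and the expected communication, including feedback, is $D_{\mathrm{KL}}(P\|Q)+O(n^{3/4+\epsilon})$ bits. We assume no independence, stationarity, mixing or bound on a likelihood ratio. The decoder may even use a learned predictor that corresponds to no joint distribution, in which case the cost is governed by its log-loss. This yields efficient one-shot Wyner–Ziv coding for arbitrary sources. We also show that feedback is necessary: without it, every query-efficient scheme needs almost $3n/4$ bits for a source of conditional entropy at most $n/2$.

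## 1 Introduction

Distributed matching asks two parties with shared randomness to agree on a random sample. The encoder (party $A$) must draw $Y_A\sim P$. The decoder (party $B$) has a model $Q$, typically built from side information that the encoder never sees, and must recover $Y_A$ from as few bits as possible. Compression with side information has this form [1], as does the compression of each message in an interactive protocol [2].

The communication cost is well understood. With feedback, Braverman and Rao [2] achieve $D_{\mathrm{KL}}(P\|Q)$ plus lower-order terms. The Poisson Matching Lemma (PML) [3] gives a one-way counterpart. The importance matching lemma [4] and ensemble rejection sampling (ERS) [5] approach the PML bound with finite batches, which allows the decoder's model to be learned. All of these methods search exponentially many proposals, so they apply only to samples that carry a few dozen bits. Polar codes avoid the search, but their guarantees require a known memoryless or mixing source. This leaves open whether distributed matching can be efficient for a general high-dimensional source and a learned decoder.

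We show that it can, provided the models predict one coordinate given any subset of the others. Masked generative models offer exactly this interface. Our scheme visits the coordinates in random order, in batches of length about $\sqrt n$. The encoder draws rejection-sampling proposals from a polar code and stops a batch early when dependence becomes visible. The decoder recalibrates its model on coordinates it has already recovered. A short feedback message then tells the encoder which polar-transformed bits the decoder can infer by itself.

Our contributions are:

1. A polynomial-time matching scheme for every pair $(P,Q)$, with an exact sample and overhead $O(n^{3/4+\epsilon})$ (Theorem 5.2). To our knowledge, no polynomial-time scheme with overhead $o(n)$ was known in this generality.
2. A one-shot Wyner–Ziv scheme for arbitrary sources. Up to this overhead, its cost is $I(X;Y\mid Z)$ plus the excess log-loss of the decoder's model (Corollary 5.3).
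3. A linear lower bound on the overhead of query-efficient one-way schemes (Theorem 5.4). Thus the one-way PML guarantee has no efficient black-box version in general.

The results are theoretical. The polynomial has a large degree, the alphabet is finite, and we do not claim that the exponent $3/4$ is optimal.

## 2 Related Work

*Distributed Matching.* The problem we solve is that of Braverman and Rao [2], whose protocol uses an expected $D+O(\sqrt D+1+\log(1/\delta))$ bits for divergence $D$ and error $\delta$. The runtime of ERS is of the order of the largest likelihood ratio, and reducing it is proposed as future work in [5]. Exponential runtime is unavoidable for causal rejection samplers [6], and general channel simulation is computationally hard [7], so some additional access to the distributions is needed. Interactive coding with side information was studied by Yang and He [8]. Meng and Yang [9] gave an LDPC version whose efficient decoder is evaluated empirically.

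*Structured Codes.* Polar codes [10] solve memoryless Wyner–Ziv coding [11], interactive function computation [12] and strong coordination [13]. They extend to known mixing and hidden Markov sources [14, 15]. Recent work applies them to the simulation of memoryless channels [16–19]. Using shared randomness for the nearly uniform transformed bits comes from this literature. Our polarization estimate is a version of the large-kernel results of [20–22]. We prove it in full because one random transform must serve both parties.

*Sampling from Marginals.* That random conditioning weakens dependence is the pinning lemma [23, 24]. Anari et al. [25, 26] use it for parallel sampling, and our product proposals and dyadic accounting follow their ideas. Retaining an exact sample as a fallback is reminiscent of conditional particle methods [27]. The decoder's calibration step is histogram binning [28].

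## 3 Problem Setup

### 3.1 Distributed Matching with Feedback

The sample has $n$ coordinates, each in $\{0,1\}^\kappa$, and we write $q=2^\kappa$. Other finite alphabets can be padded. The $a$-th bits of the symbols form *plane* $a$. Logarithms are base 2.

The parties share randomness and exchange prefix-free messages. We require $Y_A\sim P$ exactly and want $Y_B=Y_A$ with high probability. The cost is the expected number of bits sent in both directions.

### 3.2 Access to the Distributions

**Definition 3.1.** A *predictor* $Q$ takes a set $S\subset[n]$, values $y_S$ and a coordinate $j\notin S$, and returns a distribution $Q_j(\cdot\mid y_S)$ on symbols. For $Y\sim P$ and an independent uniform permutation $\sigma$, set

$$
\mathcal L(P,Q)=\mathbb E\sum_{t=1}^n\log\frac1{Q_{\sigma(t)}\big(Y_{\sigma(t)}\mid Y_{\sigma(1)},\dots,Y_{\sigma(t-1)}\big)},\qquad D(P\|Q)=\mathcal L(P,Q)-H(P).
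$$

If $Q$ returns the conditional marginals of a distribution, the chain rule shows that $D(P\|Q)$ is the usual KL divergence. In general, $\mathcal L$ is the training objective of an any-order autoregressive model [29].

The encoder can query the exact conditional marginals of $P$. The decoder can query an arbitrary predictor $Q$. Neither knows anything else about the other's input. We count queries, real arithmetic operations and draws from explicit finite distributions as elementary steps.

**Remark 3.2.** The encoder's queries are trivial when $P$ is a product distribution, as for a factorized neural encoder, or a point mass, as in lossless compression. They are also tractable for hidden Markov posteriors and determinantal measures.

### 3.3 Parameters

Fix $\epsilon\in(0,1)$ and $c\ge1$, and assume $q\le n^c$. Put $\theta=n^{-\gamma}$, where the constant $\gamma\ge1$ depends only on $c$ and is chosen in Appendix D. Put $\alpha=\epsilon/(2\gamma+4)$, and let $\ell$ be a sufficiently large constant depending on $\alpha$. Implied constants may depend on $\epsilon$ and $c$. We assume that $n$ is large, since otherwise the encoder can send its sample uncoded.

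## 4 Polar-Coded Rejection Sampling

### 4.1 Background

**Transform.** The parties share independent uniform invertible binary $\ell\times\ell$ matrices $G_1,G_2,\dots$, called kernels. A *block* is a bit string of length $m=\ell^d\le\sqrt n$. To transform it, cut it into $\ell$-tuples and apply $G_1$ to each. Collect the $i$-th outputs into a string, for each $i\le\ell$. Transform these $\ell$ strings recursively with $G_2,G_3,\dots$, and concatenate the results.

This map is a bijection. We call its outputs $u_1,\dots,u_m$ *cells*. If the input bits are independent with known biases, successive cancellation computes each $\Pr(u_i\mid u_{<i})$ in polynomial time [10].

A *source* is a bit $\xi$ with finite side information $V$. Take $\ell$ independent copies and a kernel $G$. The $i$-th *child* of the source is the bit $(G\xi^\ell)_i$ with side information $((G\xi^\ell)_{<i},V^\ell)$. Using $G_d$ at depth $d$ gives an $\ell$-ary tree of sources, which we cut at depth $d^*=\lfloor\log_\ell\sqrt n\rfloor$.

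Write $H_v$ for the conditional entropy at node $v$. The entropies of its children sum to $\ell H_v$. For an i.i.d. block of length $\ell^d$, the entropy $H(u_i\mid u_{<i},V^m)$ is that of the $i$-th node at depth $d$.

**Designs.** To *design* a code for a source, estimate each $H_v$ by averaging the binary entropy of the cell's conditional probability over $\lceil n\theta^{-2}\rceil$ simulated blocks. Each design uses its own random seed. It is *accurate* if all estimates are within $\theta$.

Now descend from the root. Stop and label a node *flat* if its estimate is at least $1-2\theta$, or *certain* if its estimate is at most $2\theta$. Otherwise continue, down to depth $d^*$. The resulting labelled tree $\mathcal T$ can be described with two bits per node.

For each block length, $\mathcal T$ partitions the cells into three sets. The set $F$ consists of cells at or below a flat node, $C$ of those at or below a certain node, and $U$ of the rest. Note that $|U|\le|\mathcal T|$.

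**Typical Blocks.** Given a block and biases for its bits, put $\lambda_i=-\log\Pr(u_i\mid u_{<i})$. The sum $\Lambda=\sum_i\lambda_i$ is the log-loss of the block. The block is *typical* if

$$
|\lambda_i-1|\le n^{-2}\ \text{ on }F,\qquad \lambda_i\le n^{-2}\ \text{ on }C,\qquad \lambda_i\le\log(1/\theta)\ \text{ on }U.
$$

A typical block satisfies

$$
|F|-1\le\Lambda\le|F|+1+|U|\log(1/\theta).\tag{1}
$$

**Proposition 4.1.** *For every source:*

1. *For every choice of kernels, the design is accurate except with probability $e^{-n}$.*
2. *Over the kernels and the seed, $\mathbb E|\mathcal T|=O(n^{1/4+\epsilon/2})$.*
3. *If the design is accurate, an i.i.d. block from the source, with biases $\Pr(\xi=1\mid V)$, is atypical with probability at most $n^6\theta$.*

*Proof.* See Appendix A.

### 4.2 Sample Selection

**Schedule.** The parties share a uniform order $\sigma$ of the coordinates. From now on, $y_t$ denotes the symbol at *position* $t$, that is, at coordinate $\sigma(t)$.

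Let $M$ be the power of two in $[n^{3/4},2n^{3/4})$, and share a uniform offset $o\in\{0,\dots,M-1\}$. The *epochs* are those intervals $(o+iM,\,o+(i+1)M]$, $i\ge0$, that are followed by at least $M$ positions. An epoch followed by $N$ positions is cut into *batches* of length $b$, the largest power of two with $b^2\le N$. There are at most $\sum_{i\le n/M}2M/\sqrt{iM}\le4\sqrt n$ batches.

Positions outside the epochs, and those in the first batch of each epoch, are *raw*. The encoder draws a raw symbol from $P(\cdot\mid y_{<t})$ and sends it uncoded. There are $O(n^{3/4})$ raw positions. All other batches are *coded*. The *dyadic intervals* of a batch are those obtained by repeated halving, including the batch itself.

**Selection in an Interval.** Suppose $y_{\le s}$ is fixed and the encoder must process a dyadic interval $(s,s+k]$. Let $p_t$ be the marginal of position $t$ given $y_{\le s}$, let $p$ be the product of these marginals, and define

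$$
R_t=\prod_{j=s+1}^t\frac{P(y_j\mid y_{<j})}{p_j(y_j)}.
$$

For each plane $a$, the encoder designs a code $\mathcal T_A$ for the following source. Choose an unrevealed coordinate uniformly and draw a symbol from its marginal given $y_{\le s}$. Let $\xi$ be bit $a$ of that symbol, and let $V$ consist of the coordinate and the earlier bits. The encoder then proceeds as follows.

1. *Private draw.* Draw $y_{s+1},y_{s+2},\dots$ from $P$, stopping at the first $\tau$ with $R_\tau\notin[1/2,2]$. We call this an *exit*. If the interval ends first, put $\tau=s+k+1$. The positions strictly between $s$ and $\tau$ form a *piece*, which is nonempty because $R_{s+1}=1$. The *label* of the outcome is $\tau$ together with the exit symbol, if any.

2. *Blocks.* Cut the piece into $O(\log n)$ segments whose lengths are powers of $\ell$, using the base-$\ell$ expansion of its length. Each segment and plane give one block, and blocks are ordered by plane first. A block's biases are those under $p$ given the earlier planes. If some block is atypical, keep the private draw and skip Step 3.

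3. *Rejection sampling.* Let $\mathcal E$ be the set of outcomes with the same label whose blocks are all typical. Run up to $\lceil1/\theta\rceil$ trials. A trial generates a piece $y'$ cell by cell. Cells in $F_A$ are set to fresh shared bits, and other cells are drawn privately from their conditional laws under $p$. Reject at once if a shared bit has conditional probability zero. Otherwise, let $\tilde p(y')$ be the probability of proposing $y'$. Append the exit symbol, if any, to obtain an outcome $\omega$, and accept with probability
$$
\frac{P(\omega\mid y_{\le s})\,\mathbf 1\{\omega\in\mathcal E\}}{4\,\tilde p(y')}.\tag{2}
$$
Use the first accepted outcome. If there is none, keep the private draw.

4. *Continuation.* After an exit, write $(\tau,s+k]$ as a union of at most $\log k$ dyadic intervals and process them from left to right.

Each coded batch is processed by starting this procedure on the whole batch. Let $\Omega$ collect the order, offset, kernels and design seeds. It does not include the randomness of the private draws or trials.

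**Proposition 4.2.** *The quantity (2) is at most one, and:*

1. *The output $Y$ has law $P$ and is independent of $\Omega$.*
2. *The pieces are determined by $(Y,\sigma,o)$, and their expected number is $O(\sqrt n\log^2n)$.*
3. *The probability that some run of Step 3 accepts no trial is at most $8n^{3/2}q\theta$.*

*Proof.* See Appendix B.

## 5 Distributed Matching

### 5.1 Calibrating the Decoder

Polarization describes blocks drawn from the model used to decode them, and $Q$ may be far from the truth. The decoder therefore uses $Q$ only to sort bits into classes. It learns the true frequencies in each class from symbols it has already recovered.

At the start of an epoch, the decoder queries $Q$ on every unrevealed coordinate, given all revealed ones. It keeps these predictions for the whole epoch. For such a coordinate and a plane $a$, let $r$ be the predicted probability that bit $a$ is one, given the actual earlier bits of that symbol. Set $r=1/2$ if this is undefined.

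Consider a batch preceded by $K\ge1$ batches in its epoch. The *class* of a bit is $v=\max\{1,\lceil Kr\rceil\}\in[K]$. Let $\nu_a(v,x)$ count the pairs (class, bit) in plane $a$ among the $Kb$ earlier positions of the epoch. With $L=\lceil(c+5)\ln n\rceil$, define

$$
\hat\mu_a(v,x)=\frac{\nu_a(v,x)+L}{Kb+2KL}.
$$

For each plane, the decoder designs a code $\mathcal T_B$ for the source $\hat\mu_a$. Within this batch it uses the biases $\hat\mu_a(1\mid v)$.

For the analysis, compute all these quantities from the encoder's output $Y$. Let $\mu_a$ be the empirical law of (class, bit) over all coordinates unrevealed at the start of the batch. Let $\Gamma$ be the sum of $-\log\hat\mu_a(\text{bit}\mid\text{class})$ over all planes and all positions in coded batches.

**Proposition 5.1.** *There is an absolute constant $c_0$ such that, except with probability $n^{-c-3}$, every coded batch and plane satisfy*

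$$
\sum_{v,x}\frac{\mu_a(v,x)^2}{\hat\mu_a(v,x)}\le e^{c_0L/b}.\tag{3}
$$

*Moreover, $\mathbb E\Gamma\le\mathcal L(P,Q)+O(n^{3/4}\log^2n)$.*

*Proof.* See Appendix C.

### 5.2 Coding Scheme and Cost

**Feedback.** At the start of each coded batch, the decoder sends its $\kappa$ trees $\mathcal T_B$.

**Encoding.** For each piece, the encoder sends the label and a flag indicating whether a trial was accepted. If none was, it sends the piece uncoded. Otherwise it sends the trial number, its $\kappa$ trees $\mathcal T_A$, and, for every block, the cells outside $F_A\cup C_B$.

**Decoding.** The decoder takes the blocks in order. It reads cells in $F_A$ from the shared randomness and cells outside $F_A\cup C_B$ from the message. It sets each remaining cell to its likelier value under the calibrated model, given the earlier cells.

**Coding Cost.** By (1), $|F_B|$ is close to the decoder's log-loss and $|F_A|$ is close to the encoder's. The encoder sends about $|F_B|-|F_A|$ cells per block. This is how the divergence appears, although neither party can evaluate it.

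**Theorem 5.2.** *For all $\epsilon\in(0,1)$, $c\ge1$ and $q\le n^c$, the scheme has the following properties for every distribution $P$ and every predictor $Q$.*

1. *$Y_A\sim P$ exactly, and $\Pr(Y_B\ne Y_A)\le n^{-c}$.*
2. *The expected communication in both directions together is at most*
$$
D(P\|Q)+O(n^{3/4+\epsilon}).
$$
3. *The decoder sends $O(\sqrt n)$ messages, of expected total length $O(n^{3/4+\epsilon})$.*
4. *Both parties stop within $n^{O(1)}$ steps in the worst case. The degree depends only on $c$.*

*Proof.* See Appendix D.

### 5.3 Lossy Compression with Side Information

Let $(X,Z)$ have any joint law. The encoder sees $X$ and wants to convey $Y\sim P_{Y\mid X}$, so that $Y-X-Z$ is a Markov chain. The decoder sees $Z$ and has a predictor $Q^Z$. Define its excess log-loss by

$$
\Delta_Q=\mathbb E\,\mathcal L\big(P_{Y\mid X}(\cdot\mid X),Q^Z\big)-H(Y\mid Z).
$$

This quantity is nonnegative, and it vanishes when $Q^Z$ gives the true marginals of $P_{Y\mid Z}$.

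**Corollary 5.3.** *Suppose the encoder can query the conditional marginals of $P_{Y\mid X}(\cdot\mid X)$. Then, in polynomial time, it generates $Y$ with exactly this law, and the decoder recovers $Y$ except with probability $n^{-c}$. The expected communication is at most*

$$
I(X;Y\mid Z)+\Delta_Q+O(n^{3/4+\epsilon}).
$$

*Proof.* Apply Theorem 5.2 for each $(x,z)$ and average. The Markov chain gives $H(Y\mid Z)-H(Y\mid X)=I(X;Y\mid Z)$. ∎

The leading term is the usual converse bound for simulating this channel with side information [2]. The decoder can reconstruct from $(Y,Z)$ by any rule. If distortion is bounded by one, decoding errors add at most $n^{-c}$ to its expectation. Neither party needs to know the source law.

### 5.4 Necessity of Feedback

With unlimited computation, a one-way hash of the right length works whatever form the side information takes. The next result shows that this fails for query-efficient decoders, even in lossless compression with a known source law.

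**Theorem 5.4.** *Fix $\delta\in(0,1/4)$, let $n$ be even, and let $X=Y$ be uniform on $\{0,1\}^n$. There are side information $Z$ and predictors $Q^Z$ with the following properties.*

1. *The expected log-loss of $Q^Z$ is at most $n/2+1$.*
2. *With probability $1-o(1)$, all answers of $Q^Z$ on conditions of positive posterior probability are within $2^{-\delta n/3}$ of the true posterior marginals.*
3. *Consider any scheme without feedback whose decoder accesses $Z$ through at most $t$ queries to $Q^Z$ and errs with probability at most $\delta/2$. Its expected message length is at least*
$$
\left(\tfrac34-2\delta\right)n-\log(t+2)-1.
$$

*Proof.* See Appendix E.

The encoder may be nonlinear, and both parties may perform unlimited computation between queries. On the same source, Theorem 5.2 uses $n/2+o(n)$ bits. With unlimited queries, a one-way hash of $n/2+O(\log n)$ bits also suffices.

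## 6 Conclusion

Conditional marginals and a sublinear amount of feedback make distributed matching efficient for arbitrary distributions. The scheme keeps the sample exact, always terminates in polynomial time, and tolerates any learned decoder. Without feedback, a linear overhead can be unavoidable. Open directions include finding the best overhead attainable in polynomial time, treating continuous alphabets, and reducing the runtime to a practical level.

## Appendix A: Proof of Proposition 4.1

### A.1 One Polarization Step

For a source, let $\pi=\Pr(\xi=1\mid V)$, and let $h_2$ be the binary entropy function. Put

$$
H=\mathbb Eh_2(\pi),\qquad \mathsf Z=2\,\mathbb E\sqrt{\pi(1-\pi)},\qquad \Phi=\min(\mathsf Z,1-H)^\alpha .
$$

We use the standard inequalities $H\le\mathsf Z$ and $\frac12(2\pi-1)^2\le1-h_2(\pi)\le|2\pi-1|$. A subscript $i$ refers to the $i$-th child. We claim that, for $\ell$ large in terms of $\alpha$, every source satisfies

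$$
\mathbb E_G\sum_{i=1}^\ell\Phi_i\le\ell^{1/2+3\alpha}\,\Phi.\tag{4}
$$

For fixed $w\ne0$, the vector $Gw$ is uniform among nonzero vectors. In particular, the first $i$ rows of $G$ annihilate $w$ with probability at most $2^{-i}$. Write $u=G\xi^\ell$, and let $|w|$ denote Hamming weight.

**Case 1: $\mathsf Z\le\min(1-H,\,1/(2\ell))$.** Subadditivity of the square root gives $\mathsf Z_i\le\sum_w\mathsf Z^{|w|}$, where $w$ ranges over vectors with $(Gw)_{<i}=0$ and $(Gw)_i=1$. Hence

$$
\mathbb E_G\mathsf Z_i\le2^{1-i}\big((1+\mathsf Z)^\ell-1\big)\le2^{2-i}\ell\,\mathsf Z.
$$

By Jensen's inequality, the left side of (4) is $O_\alpha(\ell^\alpha)\Phi$.

**Case 2: $1-H\le\min(\mathsf Z,\,1/(2\ell))$.** Put $\beta=\mathbb E(2\pi-1)^2\le2(1-H)$. The quantity $1-H_i$ is at most the expected KL divergence from uniform of the law of $u_{\le i}$ given $V^\ell$. Bounding KL by $\chi^2$ and applying Parseval's identity gives

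$$
1-H_i\le(\log e)\sum_w\beta^{|w|},
$$

where $w$ ranges over the nonzero vectors spanned by the first $i$ rows. A fixed $w\ne0$ lies in this span with probability at most $2^{i-\ell}$. Thus $\mathbb E_G(1-H_i)\le6\cdot2^{i-\ell}\ell(1-H)$, and the left side of (4) is again $O_\alpha(\ell^\alpha)\Phi$.

**Case 3: $\Phi>(2\ell)^{-\alpha}$.** Let $\iota=-\log\Pr(\xi^\ell\mid V^\ell)$ and $\Delta=\ell^{1/2+\alpha}$. The variable $\iota$ is a sum of $\ell$ independent nonnegative terms, each of which exceeds $x$ with probability at most $2^{1-x}$. Bernstein's inequality gives, uniformly over sources,

$$
\eta:=\Pr(|\iota-\ell H|>\Delta)\le2\exp(-\Omega(\ell^{2\alpha})).
$$

Suppose $i-1\ge\ell H+2\Delta$. Given $V^\ell$, at most $2^{\ell H+\Delta}$ strings have $\iota\le\ell H+\Delta$. Searching among them recovers $\xi^\ell$ from $u_{<i}$ with average error at most $\eta+2^{-\Delta}$. Since $\mathsf Z_i$ is at most twice the square root of the optimal error in guessing $u_i$, we get $\mathbb E_G\mathsf Z_i\le2\sqrt{\eta+2^{-\Delta}}$.

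Suppose instead that $i\le\ell H-2\Delta$. Given $V^\ell$, the part of the law of $\xi^\ell$ with $\iota\ge\ell H-\Delta$ has atoms of mass at most $2^{-\ell H+\Delta}$. By the collision bound above and Cauchy–Schwarz, its image under the first $i$ rows has expected $\|\cdot\|_1$ distance at most $2^{-\Delta/2}$ from the uniform measure of the same mass. The law of $u_{\le i}$ is therefore within expected distance $2\eta+2^{-\Delta/2}$ of uniform. This distance bounds $\mathbb E|2\pi_i-1|$, and hence $\mathbb E_G(1-H_i)$.

In both ranges, Jensen's inequality gives $\mathbb E_G\Phi_i\le1/\ell$ for large $\ell$. At most $4\Delta+2$ indices remain, and $\Phi_i\le1$ for each. So the left side of (4) is at most $7\Delta\le7\Delta(2\ell)^\alpha\Phi$. This proves (4).

### A.2 Accuracy, Size and Typicality

The tree has at most $2\sqrt n$ nodes. By Hoeffding's inequality, each estimate misses by more than $\theta$ with probability at most $2e^{-2n}$. This proves part 1.

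The kernels at different depths are independent, so (4) gives $\mathbb E\sum_{v\text{ at depth }d}\Phi_v\le\ell^{d(1/2+3\alpha)}$. In an accurate design, an unlabelled node has $\min(H_v,1-H_v)>\theta$, and hence $\Phi_v>\theta^\alpha$. The size of $\mathcal T$ is at most one plus $\ell$ times the number of unlabelled nodes. Therefore

$$
\mathbb E|\mathcal T|=O\big(\theta^{-\alpha}n^{1/4+3\alpha/2}\big)=O(n^{1/4+\epsilon/2}).
$$

For part 3, conservation of entropy shows that cells in $F$ have entropy at least $1-3m\theta$ and cells in $C$ have entropy at most $3m\theta$. We bound the probability of a violation in each set.

- On $F$, a violation requires $|2\pi_i-1|>n^{-2}/2$. Since $\mathbb E(2\pi_i-1)^2\le6m\theta$, this has probability at most $24n^4m\theta$.
- On $C$, Markov's inequality gives probability at most $3n^2m\theta$.
- On $U$, the probability is at most $2\theta$.

Summing over the $m\le\sqrt n$ cells completes the proof. ∎

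## Appendix B: Proof of Proposition 4.2

### B.1 Exactness and Termination

Let $\omega\in\mathcal E$ have piece $y'$. Typicality gives

$$
\frac{p(y')}{\tilde p(y')}=2^{\sum(1-\lambda_i)}\le2,
$$

where the sum is over the at most $\kappa\sqrt n$ flat cells of the piece. Also $P(\omega\mid y_{\le s})\le R_{\tau-1}\,p(y')\le2p(y')$. Thus (2) is at most one.

Condition on $\Omega$ and the history, and abbreviate $P(\cdot\mid y_{\le s})$ to $P$. A trial produces and accepts $\omega\in\mathcal E$ with probability $P(\omega)/4$. So an accepted outcome has law $P(\cdot\mid\mathcal E)$.

Given that the private draw lies in $\mathcal E$, it has this same law and is independent of the trials. Step 3 therefore preserves the law of the outcome, whether or not it accepts.

The outcome ends at a stopping time, and it determines which interval is processed next. Multiplying the probabilities of successive outcomes and raw symbols gives $\Pr(Y=y\mid\Omega)=P(y)$. This proves part 1.

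An interval has at most $2\sqrt n\,q$ labels. The probability of entering Step 3 and accepting nothing is at most

$$
\sum_{\mathcal E}P(\mathcal E)\big(1-P(\mathcal E)/4\big)^{1/\theta}\le8\sqrt n\,q\,\theta.
$$

At most $n$ intervals are processed, which proves part 3.

### B.2 Number of Pieces

Exits depend only on the ratios $R_t$, so the pieces are determined by $(Y,\sigma,o)$. Define the exit event for every dyadic interval $(s,s+k]$, whether or not it is processed.

Let $R$ be the ratio stopped at the exit or at the end of the interval. Under $P$, we have $\mathbb E[1/R]\le1$, and $\ln R_t$ is a submartingale. The function $\ln x+1/x-1$ is nonnegative and is at least $\ln2-1/2$ outside $[1/2,2]$. Hence

$$
(\ln2-\tfrac12)\Pr(\text{exit})\le\mathbb E[\ln R+1/R-1]\le\mathbb E\ln R_{s+k}.
$$

It follows that $\Pr(\text{exit})\le4\,\mathbb E\log R_{s+k}$.

Let $h_t$ be the entropy of position $t+1$ given the first $t$ positions, averaged over $\sigma$. By symmetry and the fact that conditioning reduces entropy, $\kappa\ge h_0\ge h_1\ge\dots\ge0$. Averaging over $\sigma$ gives

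$$
\mathbb E\log R_{s+k}=\sum_{t=s}^{s+k-1}(h_s-h_t)\le k(h_s-h_{s+k}).
$$

For a fixed offset, the dyadic intervals of length $k$ are disjoint, so these bounds sum to at most $k\kappa$. Summing over powers of two $k\le\sqrt n$ shows that the expected number of intervals with an exit is at most $8\kappa\sqrt n$.

Each interval is processed at most once and yields one piece. Each exit creates at most $\log n$ further intervals. Adding the $4\sqrt n$ initial batches proves part 2. ∎

## Appendix C: Proof of Proposition 5.1

By Proposition 4.2, the order and offset are independent of $Y$.

### C.1 Calibration Error

Fix a coded batch and a plane, and drop the subscript $a$. Condition on $Y$, the offset and the order up to the start of the epoch. The pair (class, bit) is now fixed for every unrevealed coordinate. Let $\mu_0$ be the empirical law of these pairs.

The counts $\nu$ come from $s=Kb$ draws without replacement from this population. Bernstein's inequality holds for such draws [30]. Thus, for each $(v,x)$, except with probability $2e^{-L}$,

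$$
d:=|\nu-s\mu_0|\le\sqrt{2Ls\mu_0}+L.
$$

There are at most $n^{3/2}$ choices of batch, plane and pair. So all these inequalities hold except with probability $n^{-c-3}$. Substituting $s\mu_0\le\nu+d$ gives $d\le2\sqrt{2L\nu}+4L$.

After the $s$ draws, a population of size $N_1\ge M\ge s$ remains, with law $\mu$. Counting gives

$$
s\mu-\nu=\frac{N_1+s}{N_1}(s\mu_0-\nu),
$$

so $|s\mu-\nu|\le2d$. With $\nu'=\nu+L$, we obtain $(s\mu-\nu')^2=O(L\nu')$ with an absolute constant. Summing over the $2K$ pairs,

$$
\sum\frac{\mu^2}{\hat\mu}
=\frac{s+2KL}{s^2}\left(\sum\frac{(s\mu-\nu')^2}{\nu'}+s-2KL\right)
\le\Big(1+\frac{2L}{b}\Big)\Big(1+O\Big(\frac Lb\Big)\Big).
$$

This proves (3).

### C.2 Log-Loss

We may assume $\mathcal L(P,Q)<\infty$. Given $Y$ and the order up to the start of a batch, the pair at any position in the batch has law $\mu$. Its expected loss is at most

$$
H_\mu(x\mid v)+D_{\mathrm{KL}}(\mu\|\hat\mu).
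$$

The divergence is $O(L/b)$ when (3) holds, and it is always $O(\log n)$.

To bound the entropy, use the rule $\rho(1\mid v)=v/(K+1)$. Since $Kr\le v\le Kr+1$, this rule gives each bit at least $K/(K+1)$ times its predicted probability. Hence $H_\mu(x\mid v)$ is at most the average predicted log-loss plus $2/K$. Summed over planes, the predicted log-losses equal the symbol's log-loss under the prediction made at the start of the epoch.

Let $g_s$ be the expected log-loss of $Q$ at position $s+1$, given the first $s$ positions. Then $\mathcal L(P,Q)=\sum_{s=0}^{n-1}g_s$. If an epoch starts after position $s$, symmetry shows that the stored prediction has expected loss $g_s$ at every position of the epoch. Therefore

$$
\mathbb E\Gamma\le\mathbb E_o\Bigg[\sum_{\text{epoch starts }s}Mg_s+\kappa\sum_{\text{coded batches}}\Big(\frac{2b}K+O(L)\Big)\Bigg]+O(1).
$$

A given $s$ starts an epoch with probability at most $1/M$, so the first sum contributes at most $\mathcal L(P,Q)$. There are at most $n^{1/4}$ epochs, and in each of them $\sum b/K=O(\sqrt n\log n)$. The remaining terms are therefore $O(n^{3/4}\log^2n)$. ∎

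## Appendix D: Proof of Theorem 5.2

Exactness is Proposition 4.2. Each party computes polynomially many designs, and each piece takes at most $\lceil1/\theta\rceil$ trials, so the running time is $n^{O(\gamma+c)}$. The parties can always parse the messages, even after a decoding error. They never exchange more than $O(n^{3/2}\log n)\le n^2$ bits.

Below, all models and designs are those computed from $Y=Y_A$, which is independent of $\Omega$.

### D.1 Two Comparisons

A *candidate block* consists of a dyadic interval of a coded batch, a segment of that interval whose length is a power of $\ell$, and a plane. For each offset there are at most $n^2$ candidates. A candidate is *used* if it is a block of the piece produced from its interval.

First, a segment of length $m\le b$ is drawn without replacement from at least $N\ge b^2$ coordinates. Any event therefore has probability at most

$$
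\prod_{i<m}(1-i/N)^{-1}\le e
$$

times its probability under sampling with replacement.

Second, consider a candidate in the interval $(s,s+k]$ whose segment ends at $t$. Define the *reference law* by keeping $\Omega$ and $y_{\le s}$ and drawing later symbols independently from $p$. If the candidate is used, then $R_t\le2$. So for any event $\mathcal A$ determined by $\Omega$ and $y_{\le t}$,

$$
\Pr(\text{used and }\mathcal A)\le2\Pr\nolimits_{\mathrm{ref}}(\mathcal A).\tag{5}
$$

### D.2 Failure Events

We exclude the following seven events. In (c) and (d), we intersect with the event that the relevant design is accurate and, in (d), that (3) holds for the batch.

**(a) Some design is inaccurate.** This has exponentially small probability by Proposition 4.1.

**(b) Inequality (3) fails.** This has probability at most $n^{-c-3}$.

**(c) A used block is atypical for the encoder.** Fix the offset, kernels and seeds, and fix the order and symbols up to position $s$. The encoder's design is then fixed. Under the reference law with replacement, the block is i.i.d. from the encoder's source. Proposition 4.1 and the two comparisons give probability at most $2e\,n^6\theta$ per candidate.

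**(d) A candidate block is atypical for the decoder.** Fix $Y$, the offset, kernels and seeds, and the order up to the start of the batch. With replacement, the block has law $\mu^{\otimes m}$. For the set $\mathcal A$ of atypical blocks, Cauchy–Schwarz and (3) give

$$
\mu^{\otimes m}(\mathcal A)\le\Big(\sum\frac{\mu^2}{\hat\mu}\Big)^{m/2}\sqrt{\hat\mu^{\otimes m}(\mathcal A)}\le\sqrt{e^{c_0L}n^6\theta}.
$$

Without replacement, the probability per candidate is at most $e$ times this.

**(e) A used block is typical for both parties, but $|F_A\cap C_B|>2\log(1/\theta)$.** Fix $\Omega$ and $y_{\le s}$, which determine both sets. Under the reference law, reveal the earlier planes of the segment and then its cells in order.

At each cell of $F_A\cap C_B$, the decoder's guess is determined by what has already been revealed. Typicality for the decoder forces the cell to equal this guess. Typicality for the encoder forces the guess to have conditional reference probability at most $0.6$. All these requirements hold with reference probability at most $0.6^{|F_A\cap C_B|}\le\theta$. By (5), the probability per candidate is at most $2\theta$.

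**(f) Some position has $P(Y_t\mid Y_{<t})<\theta$.** This has probability at most $nq\theta$.

**(g) Some run of Step 3 accepts no trial.** This has probability at most $8n^{3/2}q\theta$.

We have $e^{c_0L}=O(n^{c_0(c+5)})$ and $q\le n^c$. So we can choose $\gamma$, depending only on $c$, such that each event has probability at most $n^{-c-3}$ after the union bound over candidates. Let $\mathcal G$ be the event that none occurs. Then $\Pr(\mathcal G^c)\le n^{-c-2}$.

### D.3 Matching Probability

On $\mathcal G$, every piece comes from an accepted trial, and every used block is typical for the decoder. We argue by induction over cells.

If everything earlier was decoded correctly, the decoder's model is the one computed from $Y$. Cells in $F_A$ equal the shared bits, and cells outside $F_A\cup C_B$ are transmitted. A cell in $C_B$ has calibrated probability at least $2^{-n^{-2}}>1/2$, so the decoder guesses it correctly. Hence $Y_B=Y_A$ on $\mathcal G$.

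### D.4 Total Coding Cost

On $\mathcal G$, the number of cells sent for a block is

$$
m-|F_A\cup C_B|=|F_B|+|U_B|-|F_A|+|F_A\cap C_B|.
$$

By (1) and the exclusion of (e), this is at most

$$
\Lambda_B-\Lambda_A+O\big((|\mathcal T_A|+|\mathcal T_B|)\log n\big).
$$

The terms $\Lambda_B$ sum to at most $\Gamma$. Within a piece, the terms $\Lambda_A$ sum to $-\log p(\text{piece})$. Since $R_{\tau-1}\ge1/2$, this sum is at least $-\log P(\text{piece}\mid\text{past})-1$.

Each raw or exit position costs $\kappa$ bits. By the exclusion of (f), it contributes at most $\log(1/\theta)$ to $-\log P(Y)$. A piece has $O(\log n)$ blocks per plane and a header of $O(\log n)$ bits, besides its trees. Every coded batch contains a piece, so the feedback can be charged to pieces as well.

Writing $\mathrm{Bits}$ for the total communication, we obtain on $\mathcal G$

$$
\mathrm{Bits}+\log\frac1{P(Y)}\le\Gamma+O(n^{3/4}\log n)+O(\log^2n)\sum_{\text{pieces}}\ \sum_{\text{planes}}\big(|\mathcal T_A|+|\mathcal T_B|\big).\tag{6}
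$$

Given $(Y,\sigma,o)$, the pieces and all the sources are fixed, while the kernels and seeds keep their original law. Propositions 4.1 and 4.2 therefore bound the expectation of the last term by

$$
O\big(\log^3n\cdot\sqrt n\log^2n\cdot n^{1/4+\epsilon/2}\big)=O(n^{3/4+\epsilon}).
$$

On $\mathcal G^c$ we have $\mathrm{Bits}\le n^2$. Also $\Pr(-\log P(Y)>\kappa n+x)\le2^{-x}$ for all $x\ge0$. So the left side of (6) contributes $O(1)$ to the expectation on $\mathcal G^c$. Taking expectations and using Proposition 5.1,

$$
\mathbb E\,\mathrm{Bits}+H(P)\le\mathcal L(P,Q)+O(n^{3/4+\epsilon}).
$$

This proves part 2. The decoder sends one message per coded batch, consisting of $\kappa$ trees, so the same estimates prove part 3. ∎

## Appendix E: Proof of Theorem 5.4

### E.1 The Source

Put $k=\lceil(1/2-\delta)n\rceil$. A fair coin, included in $Z$, selects one of two kinds of side information.

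- *Erasures.* $Z$ contains $(T,Y_T)$ for a uniform set $T$ of $n/2$ coordinates. The predictor returns the exact posterior marginals, and its log-loss is $n/2$.
- *List.* $Z$ contains the multiset formed by $Y$ and $2^{n/2}-1$ independent uniform strings. The posterior is uniform on this multiset. The predictor returns the uniform distribution if the query fixes fewer than $k$ coordinates or agrees with no entry. Otherwise it returns the exact marginal.

For a list, the first $k$ predictions cost one bit each. The others together cost at most the logarithm of the number of entries that agree with $Y$ on those $k$ coordinates. By Jensen's inequality, the expected loss is at most $k+\log(1+2^{n/2-k})\le n/2+1$. This proves part 1.

A subcube with at most $k$ fixed coordinates contains a binomial number of entries, with mean at least $2^{\delta n-1}$. This number deviates from its mean by a relative amount exceeding $2^{-\delta n/3}/4$ with probability $\exp(-\Omega(2^{\delta n/3}))$. A union bound over the $3^n$ subcubes proves part 2.

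### E.2 The Lower Bound

The encoder's message $\mathsf M$ does not depend on the kind of side information. For each kind, the error probability is at most $\delta$. Let $W'$ consist of the shared randomness, the decoder's coins and the other list entries. It is independent of $Y$.

Run the decoder on $\mathsf M$ for at most $t$ queries, using the list predictor built *without* the entry $Y$. Regard its output as a final query that fixes all $n$ coordinates. This run is determined by $(\mathsf M,W')$.

Call a query a *hit* if it fixes at least $k$ coordinates, all in agreement with $Y$. Until the first hit, this run coincides with the true run. A correct output is a hit, so a hit occurs with probability at least $1-\delta$.

Let $J\in\{0,\dots,t+1\}$ be the index of the first hit, with $J=0$ if there is none. Let $S$ be the set of coordinates fixed by that query, with $S=\emptyset$ if $J=0$. Then $(\mathsf M,W',J)$ determines $S$ and $Y_S$, and $\mathbb E|S|\ge(1-\delta)k$.

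Now draw the erasure set $T$ independently of all these variables. Correctness for erasures and Fano's inequality give

$$
H(Y\mid\mathsf M,W',T,Y_T)\le\delta n+1.
$$

Since $Y_{T\cap S}$ is already determined by $(\mathsf M,W',J,T)$,

$$
H(Y\mid\mathsf M,W',J)\le\mathbb E|T\setminus S|+\delta n+1\le\frac{n-(1-\delta)k}2+\delta n+1.
$$

Let $R$ be the expected message length. Since $H(\mathsf M\mid W')\le R$,

$$
n=H(Y\mid W')\le R+\log(t+2)+\frac{n-(1-\delta)k}2+\delta n+1.
$$

Substituting $k\ge(1/2-\delta)n$ gives $R\ge(3/4-2\delta)n-\log(t+2)-1$. ∎
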